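# Lightcone fluctuations in all flat topologies and all graviton states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flight time of a light pulse is studied in linearized quantum gravity on a static flat spacetime whose spatial section is an arbitrary quotient $\mathbb R^d/\Gamma$, $d\ge3$. The growth of its fluctuations with the distance $r$ is governed by the number $q$ of noncompact dimensions. For $q=2$ the vacuum variance is proportional to $r$, in every direction and for every holonomy. For $q=1$ the variance of the difference between successive flight times can grow as $r^2$. In all other cases the growth is at most logarithmic. The coefficients of the two power laws are found exactly. For a circle glued with a twist, the coefficient is discontinuous at every rational twist angle. We also prove that no graviton state removes the growth: the time-averaged variance obeys a state-independent lower bound with the same power of $r$, and with the vacuum coefficient in the limit of long averaging times.

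## I. Introduction

In general relativity the metric decides when a light signal arrives. Once the metric is quantized, the arrival time becomes an operator and acquires a variance [1]. Its natural scale is the Planck time, so the main question is whether the effect accumulates along the ray. Gauge-invariant time delays have been analyzed in the Minkowski vacuum [2–5], where the variance of the round-trip time between bodies at rest grows only logarithmically with their separation. Afshordi et al. [6] trace the lack of accumulation to a kinematical cancellation. Stronger growth occurs in thermal states [7].

Yu and Ford [8] found that topology can also produce accumulation. On $\mathbb R^2\times S^1$ with circumference $L$, they obtained $\Delta t\sim\ell_P\sqrt{r/L}$ for rays parallel and perpendicular to the circle. Later work treated parallel planes [9], cosmic strings [10] and compact extra dimensions [11–13]. A linear growth of $\Delta t$ reported for extra dimensions [11] was corrected to a logarithmic one in Ref. [12]. These calculations concern particular spaces and directions, assume a particular state, and subtract the Minkowski variance. They leave open how fast the fluctuations can grow in a flat space, and whether the growth depends on the choice of state.

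In this paper we answer both questions. If space has $q=1$ or $2$ noncompact dimensions and a compact core of volume $\mathcal V$, the variance of a suitable gauge-invariant flight-time observable behaves as

$$
c\,\frac{G\,r^{3-q}}{\mathcal V},
$$

where $c$ is an explicit average over the holonomy group. For other $q$ it is at most logarithmic. This covers all eighteen types of complete flat three-manifold, irrational twists included, and their analogues in higher dimensions. The case $q=1$ gives $\Delta t\propto r$, which exceeds the square-root law of Ref. [8] and is the fastest possible vacuum growth. The same powers of $r$ bound the time-averaged variance from below in every state, with no subtraction. For this last step we borrow the positivity argument used for quantum energy inequalities [14], which Marecki applied to optical squeezing [15].

Section II defines the observables and their spectrum. Section III derives the growth laws and the lower bound, and evaluates the coefficients. The results are discussed in Sec. IV. The two estimates on which they rest are proved in the Appendix.

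## II. Basic formalism and the spectrum of the flight time

### A. Geometry, observables and gauge invariance

We set $\hbar=c=1$ and keep Newton's constant $G$. The metric is

$$
ds^2=dt^2-(\delta_{ij}+h_{ij})\,dx^idx^j
$$

on $\mathbb R\times\mathbb R^d/\Gamma$. Here $\Gamma$ is any discrete group of Euclidean isometries, and $h_{ij}$ is $\Gamma$-invariant, transverse and trace-free (TT). Every complete flat manifold is such a quotient. We allow fixed points, so reflecting planes are included as well.

We use Bieberbach's structure theorem [16]. With a suitable origin, $\mathbb R^d=\mathbb R^p\oplus\mathbb R^q$, and each $\gamma\in\Gamma$ has the form

$$
\gamma\mathbf x=R_\gamma\mathbf x+\mathbf a_\gamma,\qquad \mathbf a_\gamma\in\mathbb R^p,\qquad R_\gamma\in O(p)\times O(q).
$$

Moreover, $\Gamma$ has a normal subgroup $\Gamma_0\cong\mathbb Z^p$ of finite index $N$ which acts on $\mathbb R^p$ as a lattice $\Lambda$ of translations. Define

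$$
\mathcal V=\frac{{\rm vol}(\mathbb R^p/\Lambda)}{N},\qquad H=\overline{\{R_\gamma:\gamma\in\Gamma\}} .
$$

For a manifold, $\mathcal V$ is the volume of the compact core $\mathbb R^p/\Gamma$. The compact group $H$ is the closure of the holonomy group, and $dR$ denotes its normalized Haar measure. If $q\le1$ we may and do choose $\Gamma_0$ to consist of pure translations. For $q\ge2$ this is not always possible, as a screw motion with an irrational angle shows.

A clock at $\mathbf x_0$ sends a pulse in the direction $\mathbf n$ to a mirror at $\mathbf x_0+r\mathbf n$, in the covering space. Let $\vartheta$ be the angle between $\mathbf n$ and $\mathbb R^p$. In the TT gauge, free bodies at rest remain at rest and $t$ is their proper time [8]. A pulse emitted at time $t$ therefore returns after a proper time $2r+T(t)$, where to first order

$$
T(t)=\frac12\int_0^{2r}dt'\,n^in^jh_{ij}\big(t+t',\mathbf x(t')\big),\qquad
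\mathbf x(t')=\mathbf x_0+(r-|r-t'|)\,\mathbf n . \tag{1}
$$

We model the time resolution by a fixed real function $f\in C_c^\infty$ with $\int f=1$, and consider

$$
X_j(t)=\int dt'\,f(t')\,(\nabla^jT)(t+t'),\qquad \nabla T(t)=T(t+2r)-T(t),\qquad j=0,1,2. \tag{2}
$$

Thus $X_0$ is the delay itself, and $X_1$ compares two successive round trips. The second difference $X_2$ is a local observable. Indeed, $\frac12\partial_t^2h_{ij}$ equals the linearized curvature $R_{0i0j}$ up to sign, so $X_2$ is an integral of the curvature over a bounded region. It is also insensitive to small changes in the initial positions and velocities of the two bodies, since these alter $T$ by an affine function of $t$.

When $q=0$ there are homogeneous modes which are not oscillators and which are subject to second-order constraints [17]. They are affine in $t$ and drop out of $X_2$. For compact spaces we consider only $X_2$.

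### B. The spectrum in the transverse trace-free gauge

The quadratic action is $(64\pi G)^{-1}\int(\dot h_{ij}\dot h_{ij}-\partial_kh_{ij}\partial_kh_{ij})$. Hence $h_{ij}/\sqrt{32\pi G}$ is canonically normalized when the polarization tensors have unit norm. The tensors of Refs. [8,12] have squared norm 2, so their formulas should be compared with ours at $16\pi G=1$.

Let $\omega=|\mathbf k|$ and $\mu=\mathbf n\cdot\hat{\mathbf k}$. The TT projection of $\mathbf n\mathbf n$ is $(1-\mu^2)E_{\mathbf n}(\hat{\mathbf k})$, where

$$
E_{\mathbf n}=\frac{(\mathbf n-\mu\hat{\mathbf k})(\mathbf n-\mu\hat{\mathbf k})}{1-\mu^2}-\frac{1-\hat{\mathbf k}\hat{\mathbf k}}{d-1},\qquad |E_{\mathbf n}|^2=b\equiv\frac{d-2}{d-1}.
$$

The delay couples to gravitons through the tensor

$$
\mathcal A(\mathbf k)=\frac{1-\mu^2}{2}\,E_{\mathbf n}\int_0^{2r}dt\,e^{i\omega t-i\mathbf k\cdot\mathbf x(t)}, \tag{3}
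$$

which is smooth for $\mathbf k\ne0$. Integration gives the familiar three-pulse response [18],

$$
\mathcal A=\frac{e^{-i\mathbf k\cdot\mathbf x_0}E_{\mathbf n}}{2i\omega}\Big[-(1+\mu)+2\mu\,e^{i\omega r(1-\mu)}+(1-\mu)\,e^{2i\omega r}\Big]. \tag{4}
$$

Equivalently,

$$
\mathcal A=r\,e^{-i\mathbf k\cdot\mathbf x_0}E_{\mathbf n}\int_0^2du\,w(\mu,u)\,e^{i\omega ru},\qquad
w=\begin{cases}(1+\mu)/2,&0<u<1-\mu,\\ (1-\mu)/2,&1-\mu<u<2.\end{cases} \tag{5}
$$

The one-way delay of Ref. [8] is obtained by setting $w=0$ for $u>1-\mu$. The estimates below hold for it with the same proofs.

The commutator is a c-number,

$$
[T(t),T(t')]=\int_0^\infty d\rho(\omega)\big[e^{-i\omega(t-t')}-e^{i\omega(t-t')}\big], \tag{6}
$$

and the first term alone is the vacuum two-point function. The positive measure $\rho$ is given by the method of images. Let

$$
(U_\gamma\psi)(\mathbf k)=e^{-i\mathbf k\cdot\mathbf a_\gamma}R_\gamma\,\psi(R_\gamma^{-1}\mathbf k)\,R_\gamma^T,\qquad
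Q(\psi)=\sum_{\gamma\in\Gamma}\int\frac{d^dk}{(2\pi)^d}\,\psi_{ij}^*\,(U_\gamma\psi)_{ij}.
$$

For $\psi\in C_c^\infty$ the sum converges absolutely. It equals the squared $L^2$ norm, on $\mathbb R^d/\Gamma$, of the sum of images of the inverse Fourier transform of $\psi$. For every real $\eta\in C_c^\infty(0,\infty)$,

$$
\int\eta^2\,d\rho=32\pi G\;Q\big(\eta(\omega)\mathcal A/\sqrt{2\omega}\,\big). \tag{7}
$$

In the Appendix we prove two properties of $\rho$. The first is a uniform bound. In a fixed unit of length, for all $K,r>0$,

$$
\rho([K,2K])\le C\,K^{q-1}(1+K)^p\min(r^2,K^{-2}), \tag{8}
$$

where $C$ is independent of $K$, $r$, $\mathbf x_0$ and $\mathbf n$.

The second is a scaling limit. Let $q\ge1$, fix $\mathbf x_0$ and $\mathbf n$, and let $F$ be continuous with compact support in $(0,\infty)$. Then

$$
\lim_{r\to\infty}r^{q-3}\int F(\omega r)\,d\rho(\omega)=\frac G{\mathcal V}\int F(\xi)\,d\sigma(\xi), \tag{9}
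$$

where

$$
d\sigma=\frac{16\pi}{(2\pi)^q}\,\xi^{q-2}d\xi\int_{S^{q-1}}d\hat{\mathbf k}\;\Big|\int_0^2du\,e^{i\xi u}\,\Psi(\hat{\mathbf k},u)\Big|^2, \tag{10}
$$

$$
\Psi(\hat{\mathbf k},u)=\int_HdR\;E_{R\mathbf n}(\hat{\mathbf k})\,w(R\mathbf n\cdot\hat{\mathbf k},u). \tag{11}
$$

Here $S^{q-1}$ is the unit sphere in $\mathbb R^q$; for $q=1$ the integral is a sum over two points. The topology enters the limit only through $q$, $\mathcal V$ and $H$.

## III. Lightcone fluctuations in flat spacetimes of arbitrary topology

### A. The vacuum state

Write $\hat f(\omega)=\int f e^{i\omega t}dt$. The vacuum variance of $X_j$ is

$$
V_j=\int d\rho_j,\qquad d\rho_j=(2\sin\omega r)^{2j}\,|\hat f(\omega)|^2\,d\rho . \tag{12}
$$

For $q=1$ the measure $\rho$ may have infinite mass near $\omega=0$. As for a massless field in $1+1$ dimensions, the vacuum is then defined only on the differences $X_1$ and $X_2$.

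Put $\xi=Kr$. Since $\hat f$ decreases rapidly, Eq. (8) gives

$$
r^{q-3}\rho_j([K,2K])\le C\min\big(\xi^{q-1+2j},\,\xi^{q-3}\big).
$$

Suppose that $q=2$, or that $q=1$ and $j\ge1$. The right side is then summable over dyadic $\xi$. Hence the regions $\xi<\epsilon$ and $\xi>1/\epsilon$ contribute an amount which vanishes with $\epsilon$, uniformly in $r$. In between, $\hat f(\xi/r)\to1$ uniformly and Eq. (9) applies. We obtain

$$
\boxed{\;V_j=\big[c_j+o(1)\big]\,\frac{G\,r^{3-q}}{\mathcal V},\qquad c_j=\int_0^\infty(2\sin\xi)^{2j}\,d\sigma(\xi)\;} \tag{13}
$$

as $r\to\infty$. The coefficient depends neither on the resolution $f$ nor on the position of the clock.

The remaining cases follow from Eq. (8) alone. For $q=3$, each of the $O(\ln r)$ octaves between $1/r$ and $1$ contributes a bounded amount, and all the others together contribute $O(1)$. For $q\ge4$ the sum of $K^{q-3}$ over octaves converges at small $K$. For $q=0$ the oscillator spectrum has a gap. Thus

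$$
V_j=O(\ln r)\quad(q=3),\qquad V_j=O(1)\quad(q\ge4),\qquad V_2=O(1)\quad(q=0). \tag{14}
$$

In particular, $V_2=O(r^2)$ in every flat space, and power-law growth requires $q=1$ or $2$.

### B. Arbitrary graviton states

At a single emission time the variance can be reduced by squeezing. However, delays at different emission times do not commute, and this limits the reduction over an interval.

Let $g\in C_c^\infty$ be real and even, with $\int g^2=1$, and put $g_\tau(t)=\tau^{-1/2}g(t/\tau)$. Consider any state in which $X_j$ has a continuous two-point function. It need not be pure, Gaussian or stationary. Define

$$
W_j=\int dt\,g_\tau(t)^2\,{\rm Var}\,X_j(t),\qquad
Y_\nu=\int dt\,g_\tau(t)\,e^{i\nu t}\big[X_j(t)-\langle X_j(t)\rangle\big].
$$

We follow the method of Refs. [14,15]. Plancherel's theorem, the relation $Y_{-\nu}=Y_\nu^\dagger$ and positivity of the state give

$$
W_j=\int_0^\infty\frac{d\nu}{2\pi}\,\langle Y_\nu Y_\nu^\dagger+Y_\nu^\dagger Y_\nu\rangle\ \ge\ \int_0^\infty\frac{d\nu}{2\pi}\,[Y_\nu,Y_\nu^\dagger].
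$$

By Eq. (6), the commutator is $\int d\rho_j\,\big(|\hat g_\tau(\nu-\omega)|^2-|\hat g_\tau(\nu+\omega)|^2\big)$. Integrating over $\nu$, we find

$$
W_j\ge\int\Phi(\omega\tau)\,d\rho_j(\omega),\qquad \Phi(y)=\int_{-y}^{y}\frac{d\nu}{2\pi}\,|\hat g(\nu)|^2 . \tag{15}
$$

The function $\Phi$ increases from $0$ to $1$. It is $O(y)$ at small $y$ and approaches $1$ faster than any power. It is strictly positive for $y>0$, because $\hat g$ is analytic.

Now take $\tau=\lambda r$, and let $W_j^{\min}$ be the infimum of $W_j$ over all states. The state may be chosen anew for each $r$. The integrand in Eq. (15) is nonnegative, so Eq. (9) gives a lower bound, while the vacuum gives an upper bound. In all the cases covered by Eq. (13),

$$
\boxed{\;c_j(\lambda)\le\liminf_{r\to\infty}\frac{\mathcal V\,W_j^{\min}}{G\,r^{3-q}}\le\limsup_{r\to\infty}\frac{\mathcal V\,W_j^{\min}}{G\,r^{3-q}}\le c_j\;} \tag{16}
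$$

where

$$
c_j(\lambda)=\int_0^\infty\Phi(\lambda\xi)\,(2\sin\xi)^{2j}\,d\sigma(\xi).
$$

If $\sigma\ne0$, then $c_j(\lambda)>0$ for every $\lambda>0$. By monotone convergence, $c_j(\lambda)\to c_j$ as $\lambda\to\infty$.

An averaging window equal to any fixed fraction of the flight time therefore already forces the vacuum power of $r$. For long windows, no state improves on the vacuum coefficient.

### C. Two noncompact dimensions

Let $q=2$ and let $\varphi$ be the azimuth of $\hat{\mathbf k}$, so that $\mu=\sin\vartheta\cos\varphi$. Since $\Psi$ is real, Plancherel's theorem turns Eq. (13) into

$$
c_0=4\int_0^{2\pi}d\varphi\int_0^2du\,|\Psi|^2,\qquad c_1=2c_0,\qquad c_2=6c_0 . \tag{17}
$$

The last two relations hold because the translates of $\Psi$ by multiples of $2$ in $u$ have disjoint supports.

We first show that $c_0>0$ for every $H$ and every $\mathbf n$. Let $\boldsymbol\theta$ be a unit vector in $\mathbb R^2$ orthogonal to $\hat{\mathbf k}$, and let $1_p$ be the projector onto $\mathbb R^p$. The polarization $e(\hat{\mathbf k})=1_p/p-\boldsymbol\theta\boldsymbol\theta$ is TT and is invariant under $O(p)\times O(2)$. The holonomy average therefore drops out of the overlap

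$$
\int d\varphi\;e_{ij}\Psi_{ij}=\int d\varphi\;\frac{p^{-1}\cos^2\vartheta-\sin^2\vartheta+\mu^2}{1-\mu^2}\,w(\mu,u).
$$

For $\vartheta=0$ this equals $\pi/p$. For $\vartheta>0$, differentiate using $\partial_uw=-\mu\,\delta(u-1+\mu)$. The variable $\mu$ has a positive density on $(-\sin\vartheta,\sin\vartheta)$, so the derivative is nonzero for all but finitely many $u$ with $|1-u|<\sin\vartheta$. Hence $\Psi\ne0$. The square-root growth of $\Delta t$ thus holds for every ray in every flat space with $q=2$, and by Eq. (16) it is a lower bound on the time-averaged fluctuations in every state.

If $\Gamma$ consists of translations, then $\Psi=E_{\mathbf n}w$ and $\int w^2du=(1-\mu^2)/2$. This gives $c_0=2\pi b\,(1+\cos^2\vartheta)$. On $\mathbb R^2\times S^1$,

$$
V_0\simeq\pi\,(1+\cos^2\vartheta)\,\ell_P^2\,\frac rL . \tag{18}
$$

For the one-way delay, $\int w^2du=(1+\mu)(1-\mu^2)/4$, and the result is half as large. At $16\pi G=1$ it reads $\Delta t^2\simeq(1+\cos^2\vartheta)\,r/(32L)$. The Minkowski term subtracted in Ref. [8] is only logarithmic. Our value agrees with that reference for $\vartheta=\pi/2$; for $\vartheta=0$ it is half the value printed there.

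Next let $d=3$, and let $\Gamma$ be generated by a translation $L$ along the $z$ axis combined with a rotation through $\alpha$ about that axis. For $\vartheta=0$ the ray direction is fixed by $H$, so $c_0=2\pi$ for every twist.

For $\vartheta=\pi/2$, the tensor $E_{R\mathbf n}=(\boldsymbol\theta\boldsymbol\theta-\hat{\mathbf z}\hat{\mathbf z})/2$ is independent of $R$. Then

$$
c_0=\int_HdR\;\mathcal C(\beta_R),\qquad \mathcal C(\beta)=2\int_0^{2\pi}d\varphi\int_0^2du\;w(\mu,u)\,w(\mu',u),
$$

where $\beta_R$ is the angle from $\mathbf n$ to $R\mathbf n$, and $\mu,\mu'=\cos(\varphi\mp\beta/2)$. Writing $w=\frac12[1+\mu\,{\rm sgn}(1-u-\mu)]$, we find

$$
\int_0^2 du\;w(\mu,u)\,w(\mu',u)=\tfrac12\big[1-\mu^2-\mu'^2+\mu\mu'(1-|\mu-\mu'|)\big].
$$

Put $S=|\sin(\beta/2)|$. Then $\mu\mu'=1-S^2-\sin^2\varphi$ and $|\mu-\mu'|=2S|\sin\varphi|$. The angular means of $|\sin\varphi|$ and $|\sin\varphi|^3$ are $2/\pi$ and $4/(3\pi)$. Therefore, for $0\le\beta\le2\pi$,

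$$
\mathcal C(\beta)=\pi\cos\beta+\frac83(3S^3-S)=\pi\cos\beta+\frac23\Big(5\sin\frac\beta2-3\sin\frac{3\beta}2\Big). \tag{19}
$$

If $\alpha/2\pi$ is rational with reduced denominator $m$, then $H=\mathbb Z_m$. Otherwise $H=SO(2)$. Using $\sum_{l=0}^{m-1}\sin(a\pi l/m)=\cot(a\pi/2m)$ for odd $a$, we obtain

$$
c_0=\begin{cases}
\pi,&m=1,\\[4pt]
\dfrac2{3m}\Big(5\cot\dfrac\pi{2m}-3\cot\dfrac{3\pi}{2m}\Big),&m\ge2,\\[8pt]
\dfrac{16}{3\pi},&\alpha/2\pi\ \text{irrational}.
\end{cases} \tag{20}
$$

Every term of the Laurent series of $5\cot x-3\cot3x$ is positive. The values $\pi,\ 8/3,\ 10/(3\sqrt3),\dots$ therefore decrease strictly to $16/(3\pi)$. So the rate at which the variance grows is discontinuous at every rational $\alpha/2\pi$ and continuous at every irrational one.

The only other flat three-manifold with $q=2$ is generated by a glide reflection $R$. For a transverse ray it has $c_0=\frac12[\pi+\mathcal C(\beta_R)]$.

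### D. One noncompact dimension

Let $q=1$, and let $\mathbf n_\parallel$ be the projection of $\mathbf n$ on $\mathbb R^p$. Since $\int w\,du=1-\mu^2$, both directions of $\hat{\mathbf k}$ give

$$
\int_0^2\Psi\,du=Z\equiv\int_HdR\;R\Big(\mathbf n_\parallel\mathbf n_\parallel-\frac{\cos^2\vartheta}{p}\,1_p\Big)R^T .
$$

The tensor $Z$ is the coupling of the ray to the shape moduli of the core, which are massless fields in $1+1$ dimensions. At small $\xi$, Eq. (10) gives

$$
d\sigma=\big[16|Z|^2+O(\xi)\big]\,\frac{d\xi}{\xi}. \tag{21}
$$

If $Z\ne0$, then $c_1$ and $c_2$ are positive, and the root-mean-square fluctuation grows linearly with $r$.

There are five flat three-manifolds with $q=1$, the chimney spaces [19]. Their cores are tori or Klein bottles. For a torus, $|Z|^2=\frac12\cos^4\vartheta$. For a Klein bottle, $|Z|^2=\frac12\cos^4\vartheta\cos^22\zeta$, where $\zeta$ is the angle between $\mathbf n_\parallel$ and the glide axis. Linear growth therefore occurs in all five spaces, for almost every direction.

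As an example, take a ray tangent to the torus in $T^2\times\mathbb R$. Then $\Psi=E_{\mathbf n}/2$ and $d\sigma=8\sin^2\xi\,d\xi/\xi^3$. The integrals

$$
\int_0^\infty\frac{\sin^4\xi}{\xi^3}\,d\xi=\ln2,\qquad \int_0^\infty\frac{\sin^6\xi}{\xi^3}\,d\xi=\frac3{16}\ln\frac{256}{27}
$$

give

$$
V_1\simeq32\ln2\;\frac{\ell_P^2r^2}{\mathcal V},\qquad V_2\simeq24\ln\frac{256}{27}\;\frac{\ell_P^2r^2}{\mathcal V}, \tag{22}
$$

where $\mathcal V$ is the area of the torus.

For $Z\ne0$ the delay $X_0$ itself has infinite vacuum variance. Its smallest possible time-averaged variance can nevertheless be found. For $\lambda=\tau/r\ge1$,

$$
W_0^{\min}=\frac{G\,r^2}{\mathcal V}\big[16|Z|^2\ln\lambda+O(1)\big]. \tag{23}
$$

This holds for both the upper and the lower limit as $r\to\infty$, with the $O(1)$ term bounded in $\lambda$.

The lower bound follows from Eqs. (15), (9) and (21), because $\int_0^1\Phi(\lambda\xi)\,d\xi/\xi=\ln\lambda+O(1)$.

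For the upper bound, leave the modes with $\omega\ge1/\tau$ in their ground state. By Eqs. (8) and (9), they contribute $\sigma([1/\lambda,\infty))=16|Z|^2\ln\lambda+O(1)$ to the bracket. Put each lower mode in the squeezed state whose position and momentum at $t=0$ are uncorrelated, with variances $\tau/2$ and $1/(2\tau)$. Its position variance at time $t$ is at most $(\tau+t^2/\tau)/2$. For large $\tau$ these modes are constant along $\mathbb R^p$, and their total weight at any point is $O(1/\tau)$. Their part of $h_{ij}$ thus has bounded variance for $|t|=O(\tau)$. By Eq. (1) they add only $O(r^2)$ to $W_0$, uniformly in $\lambda\ge1$. This proves Eq. (23).

### E. Three noncompact dimensions

The logarithm in Eq. (14) is attained when $\Gamma$ consists of translations. Below the lowest Kaluza–Klein mass, Eq. (9) then holds exactly for each $r$, by Eq. (A1). Higher frequencies contribute $O(1)$, by Eq. (8).

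In the squared modulus of Eq. (4), the nonoscillating part is $b(1+3\mu^2)/(2\omega^2)$. The other terms contain $\cos a\xi$ with $a=1\pm\mu$ or $2$. Integrated against $d\xi/\xi$ over $\xi>1$, each is $O(1+|\ln a|)$, which is integrable over the sphere. Hence

$$
V_0=\frac{4b}{\pi}\,(1+\sin^2\vartheta)\,\frac G{\mathcal V}\,\ln r+O(1). \tag{24}
$$

For the one-way delay, $\sin^2\vartheta$ is replaced by $\frac13\sin^2\vartheta$. With $d=4$, $\vartheta=\pi/2$ and $16\pi G=1$, this gives $2\ln r/(9\pi^2L)$. That is the result of Ref. [12], which provides an independent check.

## IV. Summary and Discussion

Flight-time fluctuations in a static flat spacetime accumulate as a power of the distance only when space has one or two noncompact dimensions. In those cases the variance in Eq. (13) is of order $Gr^3$ divided by the volume of a ball of radius $r$. The cancellation which prevents accumulation in Minkowski space [6] is still present, as the factor $K^{-2}$ in Eq. (8). The growth comes from the larger density of modes at frequencies of order $1/r$.

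The square-root law of Ref. [8] is one case of this result. It extends to every direction and every holonomy with $q=2$, and it is exceeded by a linear law for $q=1$. Both laws follow from the commutation relations, through Eq. (16), so they cannot be attributed to a choice of vacuum or of subtraction.

The results hold in the linearized theory, with ideal test bodies. For $q=3$ with nontrivial holonomy we have proved only the logarithmic upper bound. We have also neglected the backreaction of the Casimir energy. In four spacetime dimensions, with compactification scale $L$, dimensional analysis gives a curvature of order $\ell_P^2/L^4$. This suggests that the laws found here apply to the full theory for $L\ll r\ll L^2/\ell_P$, a wide range when $L\gg\ell_P$. We have not proved that estimate.

## Appendix

### A. Decomposition of the image sum

Write $\mathbf k=(\boldsymbol\kappa,\mathbf l)\in\mathbb R^p\oplus\mathbb R^q$. Let $\mathcal K$ be the Hilbert space of tensor-valued functions of $\mathbf l$, with measure $d^ql/(2\pi)^q$. Let $Q_0$ be defined like $Q$, with $\Gamma_0$ in place of $\Gamma$.

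For $\gamma\in\Gamma_0$ the rotation $R_\gamma$ fixes $\boldsymbol\kappa$. The closure $H_0$ of these rotations is a compact abelian group acting unitarily on $\mathcal K$. Let $P_\chi$ project onto its character $\chi$. We can write $\chi(R_\gamma)=e^{i\boldsymbol\kappa_\chi\cdot\mathbf a_\gamma}$. Because the $R_\gamma$ are dense in $H_0$, the vector $\boldsymbol\kappa_\chi$ lies in the reciprocal lattice $\Lambda^*$ only for the trivial character. Poisson summation over $\Lambda$ gives

$$
Q_0(\psi)=\frac1{N\mathcal V}\sum_\chi\ \sum_{\boldsymbol\kappa\in\boldsymbol\kappa_\chi+\Lambda^*}\|P_\chi\psi(\boldsymbol\kappa,\cdot)\|_{\mathcal K}^2 . \tag{A1}
$$

The sums may be interchanged for $\psi\in C_c^\infty$. Indeed, by the Cauchy–Schwarz inequality, each $\boldsymbol\kappa$-derivative of $\|P_\chi\psi\|^2_{\mathcal K}$ has an $L^1$ norm which is summable over $\chi$.

Thus $\sqrt{Q_0}$ is a seminorm. It is invariant under every $U_\gamma$, since $\Gamma_0$ is normal. If $\gamma_1,\dots,\gamma_N$ represent the cosets of $\Gamma_0$, then

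$$
Q(\psi)=\frac1N\,Q_0\Big(\sum_iU_{\gamma_i}\psi\Big)\le N\,Q_0(\psi). \tag{A2}
$$

Let $v$ be smooth and supported in a fixed annulus about the origin. Let $\|v\|_s$ be its $L^2$ Sobolev norm of order $s>p/2$ on $\mathbb R^d$. We claim that

$$
Q_0\big(e^{i\omega t-i\mathbf k\cdot\mathbf x}\,v(\mathbf k/K)\big)\le C\,K^q(1+K)^p\,\|v\|_s^2, \tag{A3}
$$

uniformly in $t$, $\mathbf x$ and $K$.

To see this, write $\mathbf x=(\mathbf z,\mathbf y)$. The phase $e^{i\omega t-i\boldsymbol\kappa\cdot\mathbf z}$ depends only on $\boldsymbol\kappa$ and $|\mathbf l|$. It commutes with $P_\chi$ and drops out of Eq. (A1). Put $\tilde v=e^{-iK\mathbf l\cdot\mathbf y}v$. For each $\chi$, at most $C(1+K)^p$ lattice points contribute, and each gives at most $K^q\sup_{\boldsymbol\kappa}\|P_\chi\tilde v(\boldsymbol\kappa,\cdot)\|^2_{\mathcal K}$. Apply Sobolev's inequality to the $\mathcal K$-valued function $P_\chi\tilde v$ of $\boldsymbol\kappa$, and sum over $\chi$ using orthogonality:

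$$
\sum_\chi\sup_{\boldsymbol\kappa}\|P_\chi\tilde v(\boldsymbol\kappa,\cdot)\|_{\mathcal K}^2\le C\|v\|_s^2 . \tag{A4}
$$

Only derivatives in $\boldsymbol\kappa$ are used here, so the phase $e^{-iK\mathbf l\cdot\mathbf y}$ does not affect the bound. This proves Eq. (A3).

### B. The uniform bound

Choose $\eta\in C_c^\infty(\frac12,4)$ with $\eta=1$ on $[1,2]$, and put $\psi=\eta(\omega/K)\mathcal A/\sqrt{2\omega}$. By Eqs. (7) and (A2), it suffices to bound $Q_0(\psi)$.

According to Eq. (3), $\psi$ is $K^{-1/2}$ times an integral, over an interval of length $2r$, of functions of the form appearing in Eq. (A3). The function $v$ is fixed and smooth. The triangle inequality gives

$$
Q_0(\psi)\le C\,r^2K^{q-1}(1+K)^p .
$$

It remains to prove the bound with $K^{-2}$ in place of $r^2$. For $q\le1$ only the trivial character occurs, and the bound follows from Eq. (A1) and $|\mathcal A|\le2/\omega$.

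Let $q\ge2$. By Eq. (4), $\psi$ is $K^{-3/2}$ times a sum of three terms of the form appearing in Eq. (A3). In each term,

$$
v=\eta(\omega)\,\omega^{-3/2}E_{\mathbf n}(\hat{\mathbf k})\times(\text{a linear function of }\mu).
$$

These functions are singular on the line $\mathbb R\mathbf n$. At distance $\delta$ from it, their derivatives of order $a$ are $O(\delta^{-a})$.

Use a smooth dyadic partition of unity to write $v=\sum_mv_m$, with $v_m$ supported where $\delta$ is comparable to $2^{-m}$. This region has volume $O(2^{-m(d-1)})$, so

$$
\|v_m\|_s\le C\,2^{m[s-(d-1)/2]}.
$$

This holds for integer $s$ by direct differentiation, and for all $s\ge0$ by interpolation. Since $q\ge2$, we can choose $p/2<s<(d-1)/2$. Then $\sum_m\|v_m\|_s<\infty$, and Eq. (A3) bounds $Q_0$ of every partial sum by $CK^{q-3}(1+K)^p$.

The singular line meets each plane of constant $\boldsymbol\kappa$ in a null set. The partial sums therefore converge to $\psi(\boldsymbol\kappa,\cdot)$ in $\mathcal K$ for every $\boldsymbol\kappa$, by dominated convergence. Fatou's lemma in Eq. (A1) gives the same bound for $\psi$. This proves Eq. (8).

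### C. The scaling limit

By uniform approximation and Eq. (8), it is enough to prove Eq. (9) for $F=\eta^2$ with real $\eta\in C_c^\infty(0,\infty)$.

Let $\mathcal A_1$ be the amplitude for $r=1$ and $\mathbf x_0=0$, and put $v=\eta\mathcal A_1/\sqrt{2\omega}$. This function is smooth and compactly supported, by Eq. (3). Write $(Rv)(\mathbf k)=R\,v(R^{-1}\mathbf k)R^T$. Equations (5), (7) and (A2) give

$$
\int\eta(\omega r)^2\,d\rho=\frac{32\pi G\,r^3}{N}\,Q_0\big(v_r(r\mathbf k)\big),\qquad
v_r=\sum_ie^{-i\mathbf k\cdot\gamma_i\mathbf x_0/r}\,R_{\gamma_i}v .
$$

As $r\to\infty$, $v_r$ tends to $v_\infty=\sum_iR_{\gamma_i}v$ in every Sobolev norm. By Eq. (A3) with $K=1/r$, we may replace $v_r$ by $v_\infty$ at leading order. Equation (A1) then gives

$$
r^q\,Q_0\big(v_\infty(r\mathbf k)\big)=\frac1{N\mathcal V}\sum_\chi\ \sum_{\boldsymbol\kappa\in r(\boldsymbol\kappa_\chi+\Lambda^*)}\|P_\chi v_\infty(\boldsymbol\kappa,\cdot)\|^2_{\mathcal K}.
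$$

For large $r$, each $\chi$ has at most one lattice point in the support of $v_\infty$. A fixed nontrivial $\chi$ eventually has none, while the trivial character has only $\boldsymbol\kappa=0$. Equation (A4) supplies a summable majorant. By dominated convergence, the limit is $(N\mathcal V)^{-1}\|P_1v_\infty(0,\cdot)\|^2_{\mathcal K}$. No Diophantine condition on the rotation angles is needed.

The projector $P_1$ is the average over $H_0$. The homomorphism $\Gamma/\Gamma_0\to H/H_0$ is onto, so the $R_{\gamma_i}$ cover each coset of $H_0$ equally often. Hence $P_1v_\infty=N\int_HdR\,Rv$, and

$$
\lim_{r\to\infty}r^{q-3}\int\eta(\omega r)^2\,d\rho=\frac{32\pi G}{\mathcal V}\int\frac{d^ql}{(2\pi)^q}\,\frac{\eta(|\mathbf l|)^2}{2|\mathbf l|}\,\Big|\int_HdR\,(R\mathcal A_1)(0,\mathbf l)\Big|^2 .
$$

Finally, $R\mathcal A_1$ is the amplitude for a ray in the direction $R\mathbf n$. Inserting Eq. (5) and passing to polar coordinates gives Eqs. (9)–(11).

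## References

[1] L. H. Ford, Phys. Rev. D **51**, 1692 (1995); L. H. Ford and N. F. Svaiter, Phys. Rev. D **54**, 2640 (1996).

[2] B. Bonga and I. Khavkine, arXiv:1307.0256.

[3] D. Carney, M. Karydas and A. Sivaramakrishnan, arXiv:2409.03894.

[4] L. Freidel and R. Oberfrank, arXiv:2601.17849.

[5] M. Karydas, M. Kologlu and A. Sivaramakrishnan, arXiv:2610.40615.

[6] N. Afshordi, L. Freidel, G. von Gersdorff and R. Oberfrank, arXiv:2612.37854.

[7] G. Cintia, F. Piazza and S. Ramos, arXiv:2606.02729.

[8] H. Yu and L. H. Ford, Phys. Rev. D **60**, 084023 (1999), gr-qc/9904082.

[9] H. Yu and P. Wu, gr-qc/0308065.

[10] H. F. Mota et al., "Light-cone fluctuations in the cosmic string spacetime," arXiv:1606.01770.

[11] H. Yu and L. H. Ford, gr-qc/9907037; gr-qc/0004063.

[12] H. Yu, N. F. Svaiter and L. H. Ford, arXiv:0904.1087.

[13] "Lightcone fluctuations in a five dimensional Kaluza-Klein model and an estimation on the size of the extra dimension," arXiv:2312.13056.

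[14] C. J. Fewster and S. P. Eveson, Phys. Rev. D **58**, 084010 (1998); C. J. Fewster, Class. Quantum Grav. **17**, 1897 (2000).

[15] P. Marecki, quant-ph/0203027.

[16] J. G. Ratcliffe, *Foundations of Hyperbolic Manifolds* (Springer), Sec. 5.4; J. A. Wolf, *Spaces of Constant Curvature* (AMS Chelsea), Chap. 3.

[17] V. Moncrief, J. Math. Phys. **16**, 493 (1975).

[18] F. B. Estabrook and H. D. Wahlquist, Gen. Relativ. Gravit. **6**, 439 (1975).

[19] A. Riazuelo, J. Weeks, J.-P. Uzan, R. Lehoucq and J.-P. Luminet, Phys. Rev. D **69**, 103518 (2004). Spin-2 modes of the orientable flat three-manifolds with rational twists are given in arXiv:2503.08671.
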